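\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath}
\usepackage[parfill]{parskip}
\allowdisplaybreaks

\numberwithin{equation}{section}
\newtheorem{de}{Definition}[section]
\newtheorem{theo}[de]{Theorem}
\newtheorem{pro}[de]{Proposition}
\newtheorem{lemm}[de]{Lemma}
\newtheorem{re}[de]{Remark}
\newtheorem{theol}{Theorem}
\renewcommand{\thetheol}{\Alph{theol}}

\newcommand{\dee}{\mathrm{d}}
\newcommand{\vungoc}{V\~u Ng\d{o}c}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mbS}{\mathbb{S}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcX}{\mathcal{X}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rep}{Re}
\DeclareMathOperator{\imp}{Im}

\title[The Taylor series invariant of coupled angular momenta]
{A short computation of the Taylor series invariant of coupled angular momenta}
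\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The coupled angular momenta form a three-parameter family of semitoric systems on $\mbS^2\times\mbS^2$. Alonso, Dullin and Hohloch determined their Taylor series invariant up to second order by a computer-assisted expansion of elliptic integrals of the first and third kind.

We give a short proof of their formula in which every step can be followed by hand. On the spectral curve of the system, both return times are read off from a single Abelian integral. We replace the end points of this integral by averages over two fixed circles. The logarithmic singularity then splits off exactly, and what remains has to be expanded only to first order.
\end{abstract}

\maketitle

\section{Introduction}

All completely integrable systems with the same number of degrees of freedom have the same Lagrangian fibration near a regular torus. This is no longer true near a singular fibre. For a fibre with a single focus-focus point, \vungoc\ \cite{Vu} showed that the fibration is classified by a power series in two variables. The series is defined through a normal form and a regularisation of two return times, and it has been computed in only a few examples.

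\subsection*{Semitoric systems}
A semitoric system is an integrable system $(L,H)$ on a symplectic four-manifold in which $L$ is proper and generates an effective circle action, and whose singularities are non-degenerate without hyperbolic blocks. \vungoc's series, known here as the \emph{Taylor series invariant}, is one of the five invariants in the classification by Pelayo \& \vungoc\ \cite{PV1,PV2}.

Terms beyond the linear ones were first found by Dullin \cite{Du} for the spherical pendulum. His method is to expand complete elliptic integrals near their singular limit and to substitute the Birkhoff normal form. Variants of it have been applied to the spin-oscillator \cite{ADH1}, the coupled angular momenta \cite{ADH2}, a family with two focus-focus points \cite{AHP} and the champagne bottle \cite{Ch}.

\subsection*{Coupled angular momenta}
Let $0<R_1<R_2$ and give $M=\mbS^2\times\mbS^2$ the symplectic form $\omega=-(R_1\omega_{\mbS^2}\oplus R_2\omega_{\mbS^2})$. In Cartesian coordinates on the two unit spheres, the system introduced by Sadovski\'{\i} \& Zhilinski\'{\i} \cite{SZ} is
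\begin{equation}\label{sys}
\begin{cases}
L=R_1(z_1-1)+R_2(z_2+1),\\
H=(1-t)z_1+t(x_1x_2+y_1y_2+z_1z_2)+2t-1.
\end{cases}
\end{equation}
We assume throughout that
\[
t^-<t<t^+,\qquad t^\pm:=\frac{R_2}{2R_2+R_1\mp2\sqrt{R_1R_2}}.
\]
In this range the system is semitoric, and $m=(0,0,1,0,0,-1)$ is a focus-focus point and the only critical point on the fibre $L=H=0$, see \cite{SZ,LFP}. Le Floch \& Pelayo \cite{LFP} found the linear terms of the invariant for a particular choice of the parameters.

\subsection*{Main result}
We give a new proof of the following theorem, which is Theorem~A of Alonso, Dullin \& Hohloch \cite{ADH2}. Put
\[
R:=\frac{R_2}{R_1},\qquad r_A:=\sqrt{-R^2(1-2t)^2+2Rt-t^2}.
\]

\begin{theol}\label{thA}
Let $l$ be the value of $L$ and $j$ the value of Eliasson's function $Q_2$. The Taylor series invariant of the coupled angular momenta is
\begin{align*}
S(l,j)={}&l\arctan\frac{R^2(2t-1)-R(1+t)+t}{(1-R)\,r_A}
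+j\ln\frac{4R_1r_A^3}{R^{3/2}(1-t)t^2}\\
&+\frac{\kappa_{20}\,l^2+2r_A\kappa_{11}\,lj+\kappa_{02}\,j^2}{16R_2\,r_A^3}+\mcO(3),
\end{align*}
where
\begin{align*}
\kappa_{20}&=-R^4(2t-1)^3+R^3(1-17t+46t^2-32t^3)\\
&\qquad-3R^2t(1-7t+4t^2)+Rt^2(3-5t)-t^3,\\
\kappa_{11}&=(R-1)\bigl(R^2(1-2t)^2+2Rt(6t-1)+t^2\bigr),\\
\kappa_{02}&=R^4(2t-1)^3-R^3(1+15t-42t^2+16t^3)\\
&\qquad+R^2t(3+3t-28t^2)+Rt^2(13t-3)+t^3.
\end{align*}
\end{theol}

Theorem \ref{thA} is proved in a more compact form as Theorem \ref{thmain}. The coefficient of $l$ is an angle. The proof in \cite{ADH2} determines it modulo $\pi$. We obtain it modulo $2\pi$, with the principal branch of the arctangent. The other semitoric invariants computed in \cite{ADH2} are not treated here.

The proof in \cite{ADH2}, the only earlier one we know, works with a cubic curve whose two colliding roots are not smooth functions of $(L,H)$. It expands the Birkhoff normal form, the roots, the elliptic modulus and three Legendre integrals with \emph{Mathematica}, and the intermediate coefficients fill an appendix. Two changes remove these expansions.
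\begin{itemize}
\item We use a quartic curve whose roots collide in two complex conjugate pairs. The centre and the squared width of a pair are analytic in $(L,H)$, and the period and the rotation number are the two real components of one complex integral.
\item A primitive of the integrand is evaluated at a branch point by averaging it over a fixed circle (Lemma \ref{mean}). This gives an exact formula for $\dee S$ with no singular term left (Proposition \ref{exact}).
\end{itemize}

Several ingredients come from earlier work. Computing $\dee S$ from the period and the rotation number is the strategy of \cite{ADH2}. That $j$ is the action of a vanishing cycle was observed in \cite{Du}; we reprove this with an argument from the uniqueness proof in \cite{Vu}. The quartic is the spectral curve of the Gaudin model with two spins, and our coordinate on it is Sklyanin's separated variable \cite{Sk}. Spectral curves were used by Audin \cite{Au} to study monodromy. Closest to our approach is the work of Babelon \& Dou\c{c}ot \cite{BD}, who obtained the leading terms of the invariants of the Jaynes--Cummings--Gaudin model from its Lax matrix and its solitons. Finally, Lemma \ref{mean} is an elementary relative of the classical formulas for periods of degenerating curves \cite{Fa,HN}. None of these results is needed in the proof.

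\subsection*{Structure of the paper}
Section \ref{sec:def} fixes the definition of the invariant and shows how to recognise it without constructing a normal form. Section \ref{sec:cam} contains the computation. Appendix \ref{app} rewrites the result in the parameters of Theorem \ref{thA}.

\section{The Taylor series invariant}\label{sec:def}

\subsection{Setting}
Hamiltonian vector fields are defined by $\omega(\mcX_f,\cdot)=-\dee f$. Let $K$ be a positive multiple of $H$, and let $(l,k)$ denote the values of $(L,K)$. All these values are taken close to the origin.

By Eliasson's theorem \cite{El,VW} there are symplectic coordinates $(X_1,Y_1,X_2,Y_2)$ centred at $m$ and a smooth function $\tilde\jmath(l,k)$ with $\partial_k\tilde\jmath>0$ such that, near $m$,
\[
L=Q_1:=X_1Y_2-X_2Y_1,\qquad \tilde\jmath(L,K)=Q_2:=X_1Y_1+X_2Y_2 .
\]
We write $\tilde w:=l+i\tilde\jmath$ and reserve the letters $j,w$ for explicit functions that will turn out to have the same Taylor series.

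Start at a point of a regular fibre. Let $\tau_2>0$ be the first time at which the flow of $\tilde\jmath(L,K)$ returns to the $L$-orbit of this point, and let $\tau_1\in\R/2\pi\Z$ be the time that the flow of $L$ then needs to close the path. The \emph{period form} $\tau:=\tau_1\,\dee l+\tau_2\,\dee\tilde\jmath$ is defined modulo $2\pi\,\dee l$ and is smooth away from the origin.

It can be computed without knowing $\tilde\jmath$. Let $T$ be the first return time of the flow of $K$, and let $\Theta$ be the angle by which the point has then advanced along its $L$-orbit. The vector field of $\tilde\jmath(L,K)$ is $\partial_l\tilde\jmath\,\mcX_L+\partial_k\tilde\jmath\,\mcX_K$. Hence $T=\tau_2\,\partial_k\tilde\jmath$ and $-\Theta=\tau_1+\tau_2\,\partial_l\tilde\jmath$, that is,
\begin{equation}\label{tau}
\tau=T\,\dee k-\Theta\,\dee l .
\end{equation}

\begin{theo}[\vungoc\ {\cite[\S3]{Vu}}]\label{vn}
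There is a smooth function $S$ near the origin with $S(0)=0$ such that
\[
\dee S\equiv\tau+\imp(\ln\tilde w\;\dee\tilde w)\pmod{2\pi\,\dee l}.
\]
\end{theo}

\begin{de}
The \emph{Taylor series invariant} is the Taylor series of $S$ in the variables $(l,\tilde\jmath)$, taken modulo $2\pi l$.
\end{de}

This is the normalisation $S=\mathcal A-\mathcal A(0)+\imp(\tilde w\ln\tilde w-\tilde w)$, $\dee\mathcal A=\tau$, in which the computation of \cite{ADH2} is carried out. In \cite{Vu} the complex variable is $\tilde\jmath+il$, which reverses the sign in front of the argument and replaces $S$ by $S-\frac\pi2l$.

\subsection{Recognising the invariant}

\begin{lemm}\label{recog}
Let $w=l+ij(l,k)$ be a smooth complex coordinate centred at the origin. Suppose that $\tau+\imp(\ln w\,\dee w)$ agrees modulo $2\pi\,\dee l$ with a form $\sigma$ that is smooth at the origin. Then $\tilde\jmath-j$ is flat, and $\dee S$ and $\sigma$ have the same Taylor series modulo $2\pi\,\dee l$.
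\end{lemm}

\begin{proof}
By Theorem \ref{vn},
\begin{equation}\label{diff}
\dee S-\sigma\equiv\imp\Bigl(\ln\frac{\tilde w}{w}\;\dee\tilde w\Bigr)+\ln|w|\;\dee(\tilde\jmath-j)\pmod{2\pi\,\dee l}.
\end{equation}
Along a ray $r\mapsto(rl_0,rk_0)$ the functions $w/r$ and $\tilde w/r$ are smooth and non-zero up to $r=0$. So if $f$ is either partial derivative of $\tilde\jmath-j$, then both $f$ and $f\ln r$ are smooth along the ray up to $r=0$. This forces $f$ to vanish to infinite order on the ray. As the ray is arbitrary, $\tilde\jmath-j$ is flat. Both terms on the right of \eqref{diff} then vanish to infinite order.
\end{proof}

\section{The Taylor series invariant of the coupled angular momenta}\label{sec:cam}

\subsection{The spectral curve}
We replace $(R_1,R_2,t)$ by
\[
a:=R_1,\qquad b:=R_2\,\frac{1-t}{t},\qquad c:=R_2 .
\]
The condition $t^-<t<t^+$ becomes $(\sqrt c-\sqrt a)^2<b<(\sqrt c+\sqrt a)^2$. We may therefore define real numbers $n$, $N$ and $D>0$ by
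\begin{equation}\label{nND}
n:=c-a,\qquad N:=b(a+c)-n^2,\qquad D^2:=2b(a+c)-b^2-n^2 .
\end{equation}
Consider the polynomials
\[
q(\lam):=\lam(b-\lam),\qquad p(\lam):=ab+n\lam-q(\lam)=(\lam-E)(\lam-\bar E),
\]
where
\[
E:=\tfrac12(b-n+\delta),\qquad \delta:=E-\bar E=iD .
\]
From $p(E)=0$, $|E|^2=p(0)=ab$ and $|b-E|^2=p(b)=bc$ we obtain
\begin{equation}\label{q01}
q_0:=q(E)=\tfrac12(N+n\delta),\qquad |q_0|^2=ab^2c,\qquad q_1:=q'(E)=n-\delta .
\end{equation}

Let $\bS_i:=R_i(x_i,y_i,z_i)$, $\xi_i:=R_i(x_i+iy_i)$ and $u_i:=R_iz_i$ for $i=1,2$. We take $K:=acH/t$, so that
\[
L=u_1+u_2+n,\qquad K=\bS_1\cdot\bS_2+bu_1+ac-ab .
\]
The flow of $L$ for a time $\theta$ multiplies $\xi_1$ and $\xi_2$ by $e^{i\theta}$. The flow of $K$ is given by $\dot\bS_1=(\bS_2+b\,\mathbf e_z)\times\bS_1$ and $\dot\bS_2=\bS_1\times\bS_2$, whence
\begin{equation}\label{eom}
\dot\xi_1=i\bigl((u_2+b)\xi_1-u_1\xi_2\bigr),\qquad \dot\xi_2=i(u_1\xi_2-u_2\xi_1).
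\end{equation}
Put $Z:=\xi_1+\xi_2$ and, where $Z\neq0$,
\[
\lam:=\frac{b\,\xi_1}{Z},\qquad Y:=(b-\lam)u_1-\lam u_2-q(\lam).
\]
We call $(l,k)$ \emph{generic} if $Z$ has no zero on the corresponding fibre. Generic values are dense. Indeed, $Z=0$ implies $u_1^2-u_2^2=a^2-c^2$. For $l\neq n$ this determines $u_1$ and $u_2$, and then $\xi_2=-\xi_1$ determines $k$.

\begin{lemm}\label{curve}
On a generic fibre the flow of $K$ satisfies
\[
\dot Z=i\lam Z,\qquad \dot\lam=-iY,\qquad Y^2=P(\lam):=p(\lam)^2+2q(\lam)(l\lam-k).
\]
Two points of the fibre have the same $(\lam,Y)$ if and only if they lie on the same $L$-orbit.
\end{lemm}

\begin{proof}
The two differential equations follow from \eqref{eom} and
\begin{equation}\label{xi}
b\,\xi_1=\lam Z,\qquad b\,\xi_2=(b-\lam)Z .
\end{equation}
The vector $V:=(b-\lam)\bS_1-\lam\bS_2-q\,\mathbf e_z\in\C^3$ has $V_x+iV_y=0$ and $V_z=Y$. Using the complex bilinear dot product, we get
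\begin{align*}
Y^2=V\cdot V&=a^2(b-\lam)^2+c^2\lam^2+q^2+2q\bigl(\lam(u_1+u_2)-\bS_1\cdot\bS_2-bu_1\bigr)\\
&=\bigl(a(b-\lam)+c\lam-q\bigr)^2+2q\,(l\lam-k)=P(\lam).
\end{align*}
The functions $\lam$ and $Y$ are invariant under the flow of $L$. Conversely, $Y=bu_1-(l-n)\lam-q(\lam)$, so $(\lam,Y)$ determines $u_1$ and $u_2$, hence $|\xi_1|$ and $|\xi_2|$, hence $|Z|$. By \eqref{xi} only $\arg Z$ remains free.
\end{proof}

\subsection{Action, period and rotation number}
From now on \emph{analytic} means real-analytic in $(l,k)$ near the origin, and $\mcO(2)$ stands for $\mcO(l^2+k^2)$. At the origin, the real polynomial $P$ is the product of the coprime factors $(\lam-E)^2$ and $(\lam-\bar E)^2$. By the implicit function theorem,
\[
P=P_+P_-,\qquad P_+=(\lam-\mu)^2-4\eps,\qquad P_-=(\lam-\bar\mu)^2-4\bar\eps,
\]
with $\mu,\eps$ analytic, $\mu(0)=E$ and $\eps(0)=0$.

Let $I_\pm$ be the segment joining the roots of $P_\pm$, and let $\sqrt{P_\pm}\sim\lam$ be the branch that is holomorphic off $I_\pm$. Then $\sqrt P:=\sqrt{P_+}\sqrt{P_-}$ is positive on the real axis. Fix a small circle $C_+$ around $E$ in the upper half-plane and let $C_-$ be its mirror image, both oriented anticlockwise. For small $(l,k)$ the circle $C_\pm$ encloses $I_\pm$. The action of the vanishing cycle is the analytic function
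\begin{equation}\label{w}
w:=\frac1{\pi i}\oint_{C_+}\frac{\sqrt P}{q}\,\dee\lam .
\end{equation}
Differentiation with respect to $(l,k)$ and complex conjugation give
\begin{equation}\label{dw}
\dee w=\frac1{\pi i}\oint_{C_+}\Omega,\qquad
\dee\bar w=\frac1{\pi i}\oint_{C_-}\Omega,\qquad
\Omega:=\frac{\lam\,\dee l-\dee k}{\sqrt P}\,\dee\lam ,
\end{equation}
where $\dee l$ and $\dee k$ are treated as constants in the integration.

\begin{lemm}\label{first}
The function $w$ is a complex coordinate centred at the origin, of the form $w=l+ij$ with $j$ real. Moreover,
\begin{equation}\label{epsmu}
\eps=-\frac{q_0w}{4\delta}+\mcO(2),\qquad
\mu=E-\frac{q_1w}{2\delta}+\frac{q_0(w-\bar w)}{2\delta^2}+\mcO(2).
\end{equation}
In particular, $P$ has four simple roots when $(l,k)\neq(0,0)$.
\end{lemm}

\begin{proof}
At the origin $\sqrt P=p$, so $w(0)=0$ and \eqref{dw} gives $w=2(lE-k)/\delta+\mcO(2)$. This linear part is invertible because $E\notin\R$. The residue of $\Omega$ at infinity gives $\dee w+\dee\bar w=2\,\dee l$, so $\rep w=l$.

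Up to $\mcO(2)$ we have $2(l\lam-k)=w(\lam-\bar E)+\bar w(\lam-E)$, as one checks at $\lam=E$ and $\lam=\bar E$. Divide $P_+P_-=p^2+2q\,(l\lam-k)$ by $(\lam-\bar E)^2$ and keep the terms of first order in $(l,k)$. Near $\lam=E$ this yields
\[
-4\eps-2(\mu-E)(\lam-E)\equiv q(\lam)\left(\frac{w}{\lam-\bar E}+\frac{\bar w\,(\lam-E)}{(\lam-\bar E)^2}\right)\quad\bmod(\lam-E)^2 .
\]
The value and the derivative at $E$ give \eqref{epsmu}. Since $q_0\ne0$, the function $\eps$ vanishes only at the origin.
\end{proof}

Let $e$ be a root of $P_+$ with the least imaginary part, and let $\gamma$ be the vertical segment from $\bar e$ to $e$. Its interior avoids $I_\pm$.

\begin{lemm}\label{period}
For generic $(l,k)\neq(0,0)$ we have $\tau\equiv2i\int_\gamma\Omega\pmod{2\pi\,\dee l}$.
\end{lemm}

\begin{proof}
The curve $Y^2=P(\lam)$ compactifies to a torus $\Gamma$. By Lemma \ref{curve}, an orbit of $K$ followed for times $0\le s\le T$ traces a simple closed curve on $\Gamma$, along which the holomorphic form $i\,\dee\lam/Y$ equals $\dee s$. The period of the form on this curve is thus $T>0$.

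The preimage of $\gamma$ in $\Gamma$ is a second simple closed curve. With a suitable orientation its period is $-2i\int_\gamma\dee\lam/\sqrt P$, which is real because conjugation reverses $\gamma$. It is also positive. To see this, let $e'$ be the other root of $P_+$. In the interior of $\gamma$ we have $(\lam-e)(\lam-\bar e)>0$ and $\imp(\lam-e')<0<\imp(\lam-\bar e')$. Hence $P\notin\;]-\infty,0]$ there, and so $\rep\sqrt P>0$.

Both curves therefore represent primitive classes in $H_1(\Gamma,\Z)$ with positive real period. The period map embeds $H_1(\Gamma,\Z)$ as a lattice in $\C$, so the two classes coincide. The form $i\lam\,\dee\lam/Y$ has poles only at the two points at infinity, with residues $\pm i$, so its integrals over the two curves agree modulo $2\pi$. Since $\dot Z=i\lam Z$, we conclude that
\[
T=-2i\int_\gamma\frac{\dee\lam}{\sqrt P},\qquad
\Theta\equiv\int_0^T\lam\,\dee s\equiv-2i\int_\gamma\frac{\lam\,\dee\lam}{\sqrt P}\pmod{2\pi}.
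\]
Now apply \eqref{tau}.
\end{proof}

\subsection{Removing the singularity}
For a function $f$ on $C_\pm$ define the averages
\[
\langle f\rangle_\pm:=\frac1{2\pi i}\oint_{C_\pm}f\,\frac{\dee\lam}{\sqrt{P_\pm}} .
\]
We also use the Joukowski variable $\zeta:=\frac12\bigl(\lam-\mu+\sqrt{P_+}\bigr)$. It maps the complement of $I_+$ biholomorphically onto $\{|\zeta|^2>|\eps|\}$ and satisfies
\begin{equation}\label{jouk}
\lam=\mu+\zeta+\frac\eps\zeta,\qquad
\sqrt{P_+}=\lam-\mu-\frac{2\eps}\zeta,\qquad
\frac{\dee\zeta}\zeta=\frac{\dee\lam}{\sqrt{P_+}} .
\end{equation}
The end points of $I_+$ correspond to $\zeta^2=\eps$.

\begin{lemm}\label{mean}
Let $\eps\neq0$ and let $g$ be holomorphic on the closed disc bounded by $C_\pm$. Suppose that $g\,\dee\lam/\sqrt{P_\pm}$ has a single-valued primitive $f$ on this disc minus $I_\pm$. Then $f$ tends to $\langle f\rangle_\pm$ at both end points of $I_\pm$.
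\end{lemm}

\begin{proof}
By symmetry it suffices to treat the upper sign. As a function of $\zeta$, $g$ is holomorphic near the circle $|\zeta|^2=|\eps|$ and invariant under $\zeta\mapsto\eps/\zeta$. Its Laurent series is therefore $g_0+\sum_{r\ge1}g_r\bigl(\zeta^r+(\eps/\zeta)^r\bigr)$, and $g_0=0$ because $f$ is single-valued. Integrating against $\dee\zeta/\zeta$, we find
\[
f=f_0+\sum_{r\ge1}\frac{g_r}{r}\bigl(\zeta^r-(\eps/\zeta)^r\bigr).
\]
The constant $f_0$ equals $\langle f\rangle_+$, and the sum vanishes when $\zeta^2=\eps$.
\end{proof}

Define
\[
\eta:=\frac{\lam-\lam_0}{\sqrt P}\,\dee\lam,\qquad
\lam_0:=\frac{\langle\lam/\sqrt{P_+}\rangle_-}{\langle1/\sqrt{P_+}\rangle_-}.
\]
The denominator of $\lam_0$ is $-1/\delta$ at the origin, so $\lam_0$ is analytic. By construction $\oint_{C_-}\eta=0$, and the residue at infinity then gives $\oint_{C_+}\eta=2\pi i$. The form $\dee\zeta/\zeta$ has the same two periods. Hence there is a single-valued function $\Psi$ on $\C\setminus(I_+\cup I_-)$ with
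\begin{equation}\label{Psi}
\dee\Psi=\eta-\frac{\dee\zeta}\zeta=\left(\frac{\lam-\lam_0}{\sqrt{P_-}}-1\right)\frac{\dee\lam}{\sqrt{P_+}},\qquad\Psi(\infty)=0 .
\end{equation}
Next, put $\phi:=\sqrt{P_-}/q$, which is holomorphic inside $C_+$. Inserting the second identity of \eqref{jouk} into \eqref{w} gives
\begin{equation}\label{U}
w=\eps\,U,\qquad U:=-\frac2{\pi i}\oint_{C_+}\frac{\phi}{\zeta}\,\dee\lam .
\end{equation}
The function $U$ is analytic, and $U(0)=-4\delta/q_0\neq0$.

\begin{pro}\label{exact}
The function
\begin{equation}\label{G}
G:=\ln U+2\langle\ln\zeta\rangle_-+2\langle\Psi\rangle_--2\langle\Psi\rangle_+ ,
\end{equation}
defined modulo $2\pi i$, is analytic. The function $j=\imp w$ has the same Taylor series as Eliasson's function $\tilde\jmath$, and as Taylor series
\[
\dee S\equiv\imp(G\,\dee w)\pmod{2\pi\,\dee l}.
\]
\end{pro}

\begin{proof}
The integrals in \eqref{G} are taken over fixed circles, on which all integrands depend analytically on $(l,k)$. So $G$ is analytic.

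Let $(l,k)\neq(0,0)$ be generic and put $J:=\int_\gamma\eta$. The form $\eta^*:=(\lam-\bar\lam_0)\,\dee\lam/\sqrt P$ has periods $0$ on $C_+$ and $2\pi i$ on $C_-$, and $\int_\gamma\eta^*=-\bar J$. Thus $\eta,\eta^*$ form a basis of the forms $(\text{linear polynomial})\,\dee\lam/\sqrt P$, and \eqref{dw} says that $\Omega=\frac12(\eta\,\dee w+\eta^*\dee\bar w)$. By Lemma \ref{period},
\[
\tau\equiv i\,(J\,\dee w-\bar J\,\dee\bar w)=-2\imp(J\,\dee w)\pmod{2\pi\,\dee l}.
\]

Now $J$ is the increment of $\Psi+\ln\zeta$ from $\bar e$ to $e$. At $e$ we have $\zeta^2=\eps$, and Lemma \ref{mean} applies to $\Psi$ by \eqref{Psi}. At $\bar e$ the lemma applies to $\Psi+\ln\zeta$, since $\ln\zeta$ has a holomorphic branch inside $C_-$. Therefore
\[
2J\equiv\ln\eps+2\langle\Psi\rangle_+-2\langle\Psi+\ln\zeta\rangle_-\equiv\ln w-G\pmod{2\pi i}.
\]
It follows that $\tau+\imp(\ln w\,\dee w)\equiv\imp(G\,\dee w)$ modulo $2\pi\,\dee l$ at generic values, and by continuity at all small $(l,k)\neq(0,0)$. Lemma \ref{recog} completes the proof.
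\end{proof}

\subsection{Computation of the Taylor series invariant}
By Proposition \ref{exact}, the quadratic part of $S$ is determined by the linear part of $G$.

\begin{lemm}\label{Gexp}
We have
\begin{equation}\label{G1}
G=\ln\frac{-4(\mu-\bar\mu)^3}{q(\mu)}
+\left(\frac{q_1^2}{q_0^2}+\frac1{q_0}-\frac{q_1}{\delta q_0}-\frac2{\delta^2}\right)\eps
-\frac{8}{\delta^2}\,\bar\eps+\mcO(2).
\end{equation}
\end{lemm}

\begin{proof}
We omit all $\mcO(2)$ terms. In a term that already carries a factor $\eps$ or $\bar\eps$, we may replace $\mu$ by $E$. On and outside the circles, uniformly in $\lam$,
\[
\frac1{\sqrt{P_+}}=\frac1{\lam-\mu}+\frac{2\eps}{(\lam-\mu)^3},\qquad
\frac1\zeta=\frac1{\lam-\mu}+\frac{\eps}{(\lam-\mu)^3},
\]
and the conjugate of the first formula holds for $P_-$. In particular, $\langle f\rangle_-=f(\bar\mu)+\bar\eps f''(\bar\mu)$ for $f$ holomorphic inside $C_-$.

\emph{The term $\ln U$.} By \eqref{U}, $U=-4\bigl(\phi(\mu)+\frac12\eps\,\phi''(\mu)\bigr)$. Here
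\[
\phi(\mu)=\frac{\mu-\bar\mu}{q(\mu)}\Bigl(1-\frac{2\bar\eps}{\delta^2}\Bigr),
\]
and $\phi''$ is needed only at the origin, where $\phi=(\lam-\bar E)/q$. Since $q''=-2$, we get
\[
\ln U=\ln\frac{-4(\mu-\bar\mu)}{q(\mu)}-\frac{2\bar\eps}{\delta^2}
+\left(\frac{q_1^2}{q_0^2}+\frac1{q_0}-\frac{q_1}{\delta q_0}\right)\eps .
\]

\emph{The term $\langle\ln\zeta\rangle_-$.} From $\ln\zeta=\ln(\lam-\mu)-\eps/(\lam-\mu)^2$ we get
\[
\langle\ln\zeta\rangle_-=\ln(\bar\mu-\mu)-\frac{\eps+\bar\eps}{\delta^2}.
\]

\emph{The terms $\langle\Psi\rangle_\pm$.} We have
\[
\lam_0-\bar\mu=\frac{\langle(\lam-\bar\mu)/\sqrt{P_+}\rangle_-}{\langle1/\sqrt{P_+}\rangle_-}
=\frac{-2\bar\eps/\delta^2}{-1/\delta}=\frac{2\bar\eps}{\delta}.
\]
So \eqref{Psi} becomes
\[
\dee\Psi=\left(\frac{2\bar\eps}{(\lam-\bar E)^2}-\frac{2\bar\eps}{\delta(\lam-\bar E)}\right)\frac{\dee\lam}{\lam-E}
=-\frac{2\bar\eps\,\dee\lam}{\delta(\lam-\bar E)^2},
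\qquad\text{that is,}\qquad
\Psi=\frac{2\bar\eps}{\delta(\lam-\bar E)} .
\]
Hence $\langle\Psi\rangle_+=2\bar\eps/\delta^2$ and $\langle\Psi\rangle_-=0$. Substituting these results into \eqref{G} gives \eqref{G1}.
\end{proof}

\begin{theo}\label{thmain}
With $n,N,D$ as in \eqref{nND}, the Taylor series invariant of the coupled angular momenta is
\begin{align*}
S(l,j)={}&l\arg(nD+iN)+j\ln\frac{4D^3}{b\sqrt{ac}}
+\frac{l^2}{8D}\left(6-\frac{N}{2ac}-\frac{3N}{D^2}\right)\\
&+\frac{n\,lj}{8}\left(\frac{12}{D^2}-\frac1{ac}\right)
+\frac{j^2}{8D}\left(10+\frac{N}{2ac}-\frac{17N}{D^2}\right)+\mcO(3).
\end{align*}
\end{theo}

\begin{proof}
By \eqref{G1} and \eqref{q01},
\[
G(0)=\ln\frac{4iD^3}{q_0}=\ln\frac{4D^3}{b\sqrt{ac}}+i\arg(nD+iN).
\]
Write $G=G(0)+(Aw+B\bar w)/(4\delta)+\mcO(2)$. We insert \eqref{epsmu} and its conjugate into \eqref{G1}, recalling that $\bar\delta=-\delta$ and $q_0+\bar q_0=N$. The contributions are as follows.
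\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{l|c|c}
\text{term of \eqref{G1}}&\text{contribution to }A&\text{contribution to }B\\\hline
3\ln(\mu-\bar\mu)&-6q_1/\delta+6N/\delta^2&-6\bar q_1/\delta-6N/\delta^2\\
-\ln q(\mu)&2q_1^2/q_0-2q_1/\delta&2q_1/\delta\\
\text{terms in }\eps,\ \bar\eps&-q_1^2/q_0-1+q_1/\delta+2q_0/\delta^2&-8\bar q_0/\delta^2
\end{array}
\]
By \eqref{q01} we have $q_1=n-\delta$, $\bar q_1=n+\delta$, $2q_0=N+n\delta$ and $2\bar q_0=N-n\delta$. Also $q_1^2=b^2-4q_0$, so $q_1^2/q_0=\bar q_0/(ac)-4$. Summing the columns and putting $\delta=iD$, we obtain
\[
A=\frac{N}{2ac}+2-\frac{7N}{D^2}+in\left(\frac6D-\frac{D}{2ac}\right),\qquad
B=\frac{10N}{D^2}-8 .
\]
Integration of $\dee S=\imp(G\,\dee w)$ along rays in the $w$-plane now gives
\[
S=\imp\bigl(G(0)\,w\bigr)-\frac1{8D}\rep\bigl(Aw^2+B|w|^2\bigr)+\mcO(3),
\]
which is the stated formula when $w=l+ij$.
\end{proof}

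Theorem \ref{thA} is this formula written in terms of $R_1$, $R_2$ and $t$. The substitution is carried out in Appendix \ref{app}.

\subsection{Properties of the Taylor series invariant}

\begin{re}
The proof of Theorem \ref{thmain} does not use the inequality $R_1<R_2$. It therefore also covers the reverse case $R_1>R_2$ and the Kepler case $R_1=R_2$ considered in \cite{ADH2}. Exchanging $a$ and $c$ with $b$ fixed preserves $N$ and $D$ and changes the sign of $n$. On the displayed terms it acts by $S(l,j)\mapsto S(-l,j)+\pi l$, in agreement with the discrete symmetry described there.
\end{re}

\begin{re}
Proposition \ref{exact} is valid to all orders. It shows that the Taylor series invariant converges, and that each of its coefficients can be obtained from finitely many residues at $E$ and $\bar E$.
\end{re}

\appendix
\section{Polynomial coefficients}\label{app}

Put $\nu:=R^2(1-2t)+R(1+t)-t$. The definitions of $a,b,c$ and \eqref{nND} give
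\[
ac=R_1^2R,\quad b=\frac{R_1R(1-t)}{t},\quad n=R_1(R-1),\quad N=\frac{R_1^2\,\nu}{t},\quad D=\frac{R_1r_A}{t}.
\]
For $R>1$ we have $nD>0$, so
\[
\arg(nD+iN)=\arctan\frac{\nu}{(R-1)r_A},\qquad
\frac{4D^3}{b\sqrt{ac}}=\frac{4R_1r_A^3}{R^{3/2}(1-t)t^2}.
\]
These are the linear terms of Theorem \ref{thA}. The quadratic part of Theorem \ref{thmain} becomes $(\kappa_{20}l^2+2r_A\kappa_{11}lj+\kappa_{02}j^2)/(16R_2r_A^3)$ with
\begin{align*}
\kappa_{20}&=-\nu r_A^2+12\,Rt\,r_A^2-6\,Rt^2\nu,\\
\kappa_{11}&=(R-1)(12Rt^2-r_A^2),\\
\kappa_{02}&=\nu r_A^2+20\,Rt\,r_A^2-34\,Rt^2\nu .
\end{align*}
The expression for $\kappa_{11}$ is that of Theorem \ref{thA}, by the definition of $r_A$. The expressions for $\kappa_{20}$ and $\kappa_{02}$ are obtained by combining the rows of the following table, which lists the coefficients of the powers of $R$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
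&R^4&R^3&R^2&R&1\\\hline
\nu r_A^2&(2t-1)^3&-1+5t-4t^2-4t^3&3t-3t^2+6t^3&-3t^2-t^3&t^3\\
Rt\,r_A^2&0&-t+4t^2-4t^3&2t^2&-t^3&0\\
Rt^2\nu&0&t^2-2t^3&t^2+t^3&-t^3&0
\end{array}
\]
This completes the proof of Theorem \ref{thA}.

\end{document}
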